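\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.06in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\BZ}{\mathbf Z}
\newcommand{\BR}{\mathbf R}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathbf H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fW}{\mathfrak W}
\newcommand{\Gt}{\widetilde G}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Fourier expansions on arbitrary degenerations]{A Fourier expansion principle for coherent cohomology on arbitrary degenerations of abelian varieties}
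\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kallal proved that the cohomology of a line bundle on a power of the Tate curve over $\BZ(\!(q^{1/w})\!)$ is the cohomology of the period lattice with values in a module of convergent Fourier series. We extend this to every Faltings--Chai degeneration, with any abelian part and over a base of any dimension, and to every vector bundle on its abelian locus. The isomorphism also holds in equivariant cohomology. Kallal asked whether such a principle can hold without inverting $q^{1/w}$. We show that it does for every line bundle on a one-parameter degeneration, on a suitable regular projective model. For a nondegenerate line bundle, the cohomology on that model is projective and lies in a single degree.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article computes the coherent cohomology of a degenerating abelian scheme by Fourier expansions, in every degree and for every degeneration in the sense of Faltings and Chai. They treated sections of ample line bundles \cite{FC}. Kallal \cite{Ka} recently treated all degrees and all line bundles on powers of the Tate curve.

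\subsection{An illustration with Tate curves}\label{example}
Let $V$ be the ring of series $\sum_{n\in\BZ} f_nZ^n$ over $\BZ(\!(q)\!)$ in which the order of $f_n$ grows faster than every linear function of $n$. Let the generator of $\BZ$ act by $f(Z)\mapsto Z^{-1}f(qZ)$. Kallal's theorem identifies $H^1(\BZ,V)$ with $H^1$ of a line bundle of degree $-1$ on the Tate curve. If we write
\[f=\sum_n e_n\,q^{-n(n-1)/2}Z^{-n},\]
then the generator shifts the $e_n$, and $f\mapsto\sum e_n$ gives $H^1(\BZ,V)\simeq\BZ(\!(q)\!)$. Thus a higher cohomology class has a well-defined Fourier coefficient. The series with all $e_n\in\BZ[[q]]$ form a stable submodule $V^+$ with $H^1(\BZ,V^+)\simeq\BZ[[q]]$. This suggests the form of an integral principle.

Now consider the product of two Tate curves with independent parameters $q_1,q_2$. It is an abelian scheme over $\BZ[[q_1,q_2]][1/q_1q_2]$. This ring has valuations with $|q_1|<1=|q_2|$, at which the absolute values of the periods do not form a lattice of full rank. The method of \cite{Ka}, which applies Cartan's Theorem B on an analytic covering torus, is therefore not available over the whole base. The Fourier expansion principle nevertheless holds there.

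\subsection{Statement of main results}
Let $R$ be a Noetherian normal domain with fraction field $K$, complete for a radical ideal $I$. A \emph{degeneration} is a semiabelian scheme $G/R$ such that $G_K$ is an abelian variety and $G_0=G\otimes R/I$ is an extension of an abelian scheme $A_0$ by a torus. We take the torus to be split; \S\ref{equiv} deduces the nonsplit case. Let $U=\Spec R'$ be the open set over which $G$ is abelian. Let $\DD$ be the finite set of valuations given by the prime divisors outside $U$.

We recall the following data in \S\ref{FCsec}. The completion of $G$ is also the completion of an extension $\Gt$ of an abelian scheme $A/R$ by a torus with character group $X$. There is a lattice of periods $Y\subset\Gt(K)$. Each $v\in\DD$ gives a pairing $b_v:Y\times X\to\BZ$, which records the valuations of the periods. A line bundle $L$ on $G$ gives line bundles $M_\chi$ on $A$, for $\chi\in X$, and a homomorphism $\phi:Y\to X$. The $\chi$-th Fourier coefficient of a section of $L$ is a section of $M_\chi$.

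\begin{definition}\label{vc}
Let $W\subset A_0$ be affine open. A series $\sum_{\chi\in X}f_\chi$ with $f_\chi\in\wh M_\chi(W)\otimes_RR'$ is \emph{very convergent} if, for each $v\in\DD$ and $y\in Y$, the function
\[\chi\longmapsto v(f_\chi)+b_v(y,\chi)\]
is bounded below. These series form a $Y$-equivariant sheaf $\VV(L)$ on $A_0$.
\end{definition}

\begin{theorem}\label{main}
For every line bundle $L$ on $G$ and every $i\geq0$ there is a canonical isomorphism
\[H^i(G_U,L)\simeq H^i_Y(A_0,\VV(L)).\]
The construction $L\mapsto\VV(L)$ extends to an exact functor on vector bundles $F$ on $G_U$, and the isomorphism holds for all such $F$. If a group $\Gamma$ acts on $(R,I,G,F)$, then also
\[H^i_\Gamma(G_U,F)\simeq H^i_{\Gamma\ltimes Y}(A_0,\VV(F)).\]
\end{theorem}

If $G_0$ is a torus, then $A_0$ is affine and the first statement reads $H^i(G_U,L)\simeq H^i(Y,V)$. Here $V$ is the ring of very convergent series $\sum f_\chi Z^\chi$ over $R'$, with the action determined by $L$. For a power of the Tate curve, $V$ is the ring of \cite[Definition 1.1]{Ka}, and we recover \cite[Theorems 4.2 and 4.3]{Ka}.

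A line bundle on an abelian variety is \emph{nondegenerate} if its Euler characteristic is nonzero. Its cohomology then lies in one degree, called its \emph{index} \cite[\S16]{Mu2}. In this case a class is determined by finitely many Fourier coefficients, which can be prescribed freely.

\begin{theorem}\label{coeff}
Suppose that $L_K$ is nondegenerate. Then $\phi$ is injective, and the $M_\chi$ are nondegenerate of a common index $j$. Let $s$ be the number of negative eigenvalues of the form $\sum_v b_v(y,\phi y)$. Summing the Fourier coefficients of a cocycle along a negative $s$-plane gives an isomorphism
\[H^{s+j}(G_U,L)\simeq\bigoplus_{\chi\in X/\phi Y}H^j(A,M_\chi)\otimes_RR'.\]
\end{theorem}

\subsection{The principle without inverting $q^{1/w}$}\label{introint}
Call $G$ a \emph{one-parameter degeneration} if $I=tR$, the ring $R/tR$ is a regular domain, and $R'=R[1/t]$. This includes the powers of the Tate curve over $\BZ[[q^{1/w}]]$. It also includes every abelian variety with split semistable bad reduction over a complete discrete valuation ring. Here $\DD$ has one element $v$.

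A period $y$ changes the valuation of a $\chi$-th coefficient by $Q_\chi(y)$, where $Q_\chi$ is a polynomial of degree at most two. Let $c(\chi)$ be the critical value of $Q_\chi$ on $Y_\BR$. Put $c(\chi)=+\infty$ if there is no critical point. The conditions
\[v(f_\chi)+c(\chi)\geq0\qquad(\chi\in X)\]
define a $Y$-stable subsheaf $\VV^+(L)\subset\VV(L)$. In \S\ref{example} it gives the module $V^+$. The next theorem answers the question raised in \cite[\S1.4]{Ka}.

\begin{theorem}\label{integral}
Let $L$ be any line bundle on a one-parameter degeneration $G$. There are a regular flat projective $R$-scheme $P$ and a line bundle $\LL$ on $P$ extending $(G_U,L)$ such that
\[H^i(P,\LL)\simeq H^i_Y(A_0,\VV^+(L))\qquad\text{for all }i,\]
compatibly with Theorem \ref{main}. If $L_K$ is nondegenerate, these modules vanish for $i\neq s+j$, and
\[H^{s+j}(P,\LL)\simeq\bigoplus_{\chi\in X/\phi Y}t^{\lceil-c(\chi)\rceil}H^j(A,M_\chi).\]
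\end{theorem}

The sheaf $\VV^+(L)$ is canonical. The model $P$ is chosen to suit $L$, and its special fiber may be nonreduced. We do not prove an analogue of Theorem \ref{integral} when $\DD$ has several elements.

\subsection{Ideas of the proofs}
The proof of Theorem \ref{main} uses neither a compactification of $G$ nor an analytic space. Its main step shows that theta functions generate the unit ideal in the ring of very convergent series. When $G_0$ is a torus, this produces a $Y$-invariant morphism of schemes $\Spec V\to G_U$, and our isomorphism is pullback along it. We check that pullback is an isomorphism for ample line bundles. The general case follows by resolutions, in the manner of Serre's proof of GAGA.

For Theorem \ref{integral}, the cohomology of a toric model is governed by the superlevel sets of a piecewise affine function. We choose this function close to a quadratic polynomial in the Lipschitz norm. The relevant superlevel sets then change their homotopy type only when the level crosses $c(\chi)$.

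\subsection{Relationship to earlier work}
The ample case in degree zero, due to Faltings and Chai, is an input to our proof. Definition \ref{vc} adapts their convergence condition and Kallal's, whose terminology we keep. Over a nonarchimedean field one can use rigid uniformization \cite{BL} and Kiehl's Theorem B \cite{Ki}. Kallal uses the version of Theorem B due to Kedlaya and Liu \cite{KL}. The main new difficulty in Theorem \ref{main} is the presence of several degeneration parameters.

The cocycles behind Theorem \ref{coeff} are analogues of those constructed by Zharkov over $\mathbf C$ \cite{Zh}. According to \cite{Ka}, Kallal and Venkatesh construct such cocycles on powers of the Tate curve.

The models in Theorem \ref{integral} are those of Mumford, Faltings--Chai and K\"unnemann \cite{Mu1,FC,Ku}. Piecewise affine approximation of the quadratic function appears for ample bundles in \cite{Gu}. The topological description of toric cohomology goes back to Demazure \cite{De}. Cohomology on such models was computed for certain ample bundles in \cite{AN,NS}, and for the structure sheaf in \cite[Ch.~VI]{FC} and \cite{La2}.

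\subsection{Outline}
Sections \ref{notation} and \ref{FCsec} fix notation and recall the theory of degenerations. Sections \ref{series} and \ref{lattice} study very convergent series and their cohomology. Section \ref{generic} proves Theorems \ref{main} and \ref{coeff}, and Section \ref{intsec} proves Theorem \ref{integral}.

\section{Notation}\label{notation}
\begin{itemize}
\item A hat denotes $I$-adic completion. The set of all affine opens of $A_0$ is $\fW$. We also regard them as opens of $\wh A$.
\item Line bundles on $G$ and $A$ are rigidified. An \emph{ample} bundle on $G$ is ample on all of $G$. One exists by \cite[Ch.~XI]{Ra}, so every line bundle on $G$ is a quotient of two ample ones.
\item Let $v$ be the valuation at a height one prime $\mathfrak p$, and let $E$ be a flat $R$-module. For $e\in E\otimes K$ we put $v(e)=\sup\{n:e\in\mathfrak p^nE_{\mathfrak p}\}$.
\item $H^i_Y(A_0,-)$ is equivariant cohomology, that is, $H^i(Y,R\Gamma(A_0,-))$.
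\end{itemize}

\section{The Faltings--Chai theory of degenerations}\label{FCsec}
We use the following results of \cite[Ch.~II--III]{FC}; see also \cite[Ch.~3--4]{La1}.

\begin{enumerate}
\item[(D1)] There is an extension $0\to T\to\Gt\xrightarrow{\pi}A\to0$ over $R$ with the same completion as $G$. Write $\pi_*\OO_{\Gt}=\bigoplus_{\chi\in X}\OO_\chi$ for the decomposition under $T$. For a line bundle $L$ on $G$ there is a line bundle $M$ on $A$ with a cubical isomorphism $\wh L\simeq\pi^*\wh M$. Put $M_\chi=M\otimes\OO_\chi$. Another choice only translates the indices $\chi$. A section $\theta$ of $L$ has a Fourier expansion $\wh\theta=\sum\theta_\chi$ with $\theta_\chi\in\Gamma(A,M_\chi)$.

\item[(D2)] There is a subgroup $Y\subset\Gt(K)$, free of the same rank as $X$, whose image in $A(K)$ lies in $A(R)$. Its action by translation lifts to $\pi^*M_K$. The element $y$ carries $M_\chi$ onto $I_yI_{y,\chi}M_{\chi+\phi y}$, where $I_y$ and $I_{y,\chi}$ are invertible fractional ideals. The ideal $I_{y,\chi}$ is bimultiplicative and independent of $L$, and $I_{y+y'}=I_yI_{y'}I_{y,\phi y'}$. These data are compatible with isomorphisms, tensor products, and products of degenerations.

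\item[(D3)] If $L$ is ample, then $M$ is ample and $I_{y,\phi y}\subset I$ for $y\neq0$. Moreover, Fourier expansion identifies $\Gamma(G_K,L)$ with the $Y$-invariant series in $\Gamma(\wh G,\wh L)\otimes K$. (See \cite[Ch.~III, Theorem 6.2]{FC} and \cite[Corollary 4.5.4.24]{La1}.)

\item[(D4)] The open set $U$ is the locus where all the $I_{y,\chi}$ equal the unit ideal.
\end{enumerate}

For a height one valuation $v$, put $a_v(y)=v(I_y)$ and $b_v(y,\chi)=v(I_{y,\chi})$. Then $b_v(y,\phi y')$ is symmetric, $a_v(y)-\frac12b_v(y,\phi y)$ is linear, and
\begin{equation}\label{action}
v(y\cdot f_\chi)=v(f_\chi)+a_v(y)+b_v(y,\chi).
\end{equation}
We extend $a_v$ and $b_v$ to real arguments as polynomials.

Let $\lambda:Y\to X$ be the map $\phi$ of a fixed ample bundle. By (D3), it is injective and the form $\beta_v(y,y')=b_v(y,\lambda y')$ is positive semidefinite. Its radical $Y_v\subset Y_\BR$ is a rational subspace, and $\bigcap_vY_v=0$. Let $\fd$ be the product of the ideals $I_{y,\lambda y}$ over a basis of $Y$. Then $\DD=\{v:b_v\neq0\}$ is the set of prime divisors of $\fd$, and $R'=\bigcup_n\fd^{-n}$.

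The function $a_v$ vanishes on $Y_v$. It suffices to see this for ample $L$. Applying \eqref{action} to a nonzero section shows that some function $a_v+b_v(\cdot,\chi)$ is bounded below on $Y$. On $Y_v$ this function is linear and equal to $a_v$, so it is zero there. In particular $a_v=0$ for $v\notin\DD$, and the action of $Y$ is defined over $R'$.

Given integers $n_v$ for $v\in\DD$, let $\fa=\{x\in R':v(x)\geq n_v\text{ for all }v\in\DD\}$. By normality this is a finite $R$-module. For flat $E$, tensoring the injection $R'/\fa\to\bigoplus_vK/\fa_v$ with $E$ gives
\begin{equation}\label{refl}
\fa E=\{e\in E\otimes R':v(e)\geq n_v\text{ for all }v\in\DD\}.
\end{equation}
Our modules $E$ will be finite over complete Noetherian $R$-algebras. A sum in $E\otimes R'$ \emph{converges} if it converges $I$-adically in some $\fd^{-n}E$. The submodules $\fa E$ are closed, so lower bounds on valuations pass to convergent sums.

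The next lemma is a variant of one in \cite[\S1]{Mu1}.

\begin{lemma}\label{conv}
Let $\chi_i\to\infty$ in $X$, and let $e_i\in E_i\otimes R'$ with $E_i$ flat. Suppose that $v(e_i)+b_v(y,\chi_i)$ is bounded below for each $v\in\DD$ and $y\in Y$. Then $e_i\in\fd^{-n}I^{k_i}E_i$ for a fixed $n$ and integers $k_i\geq0$ tending to infinity.
\end{lemma}
\begin{proof}
Identify $X_\BR$ with $Y_\BR$ by $\lambda$, and fix a norm. Let $z$ be a unit vector. Choose $y\neq0$ in $Y$ lying in every $Y_v$ that contains $z$. By rationality we may take its direction so close to $z$ that $\beta_v(y,z)>0$ for all other $v$. Then there is $\delta>0$ such that
\[b_v(y,\chi)\geq\delta|\chi|\,\beta_v(y,y)\]
for all $v$ and all $\chi$ in an open cone around $z$. By normality and (D3), $I_{y,\chi}\subset I^{\lfloor\delta|\chi|\rfloor}$ on this cone. Finitely many such cones cover the unit sphere. For the finitely many $y$ that occur, the hypothesis applied to $-y$ and \eqref{refl} give $e_i\in\fd^{-n}I_{y,\chi_i}E_i$ with $n$ fixed.
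\end{proof}

\section{Very convergent series}\label{series}
Definition \ref{vc} is unchanged by a translation of the indices, so it does not depend on $M$. By \eqref{action} it is preserved by $Y$. Write $\VV=\VV(\OO_G)$.

\begin{lemma}\label{sheaf}
The sheaf $\VV$ is an equivariant sheaf of rings, and $\VV(L)=\VV\otimes\wh M$ is an equivariant invertible $\VV$-module. It has no higher cohomology on affine opens. If $M$ is nondegenerate of index $j$, then $H^k(A_0,\VV(L))=0$ for $k\neq j$, and $H^j(A_0,\VV(L))$ is the module of very convergent series with coefficients in $H^j(A,M_\chi)\otimes R'$.
\end{lemma}
\begin{proof}
By Lemma \ref{conv}, we have $\VV(L)(W)\subset\Gamma(\wh G|_W,\wh L)\otimes R'$, so very convergent series can be multiplied. The quantity $\inf_\chi(v(f_\chi)+b_v(y,\chi))$ is superadditive under multiplication, so products are very convergent. Each period acts continuously on each coefficient module and hence respects products.

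Call a family of functions $\omega_v:X\to\BZ$, $v\in\DD$, a \emph{gauge} if every $\omega_v+b_v(y,\cdot)$ is bounded below. Let $\fa_{\omega,\chi}$ be the fractional ideal given by the integers $\omega_v(\chi)$. The minimum of two gauges is a gauge. By \eqref{refl},
\[\VV(L)=\varinjlim_\omega\ \prod_\chi\fa_{\omega,\chi}\otimes\wh M_\chi.\]
Products and filtered colimits of modules are exact. So the \v Cech cohomology of $\VV(L)$ for a finite affine cover is obtained by applying $\varinjlim\prod$ to that of the coherent sheaves $\fa_{\omega,\chi}\otimes\wh M_\chi$. This gives the sheaf property. By Cartan's criterion it also gives acyclicity on affine opens.

If $M$ is nondegenerate, then $R\Gamma(A,M_\chi)$ is a projective module in degree $j$, by the index theorem and base change. Formal GAGA and the projection formula give the last assertion.
\end{proof}

\begin{lemma}\label{H0}
If $N$ is ample, then Fourier expansion gives $\Gamma(G_U,N)\simeq\Gamma(A_0,\VV(N))^Y$.
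\end{lemma}
\begin{proof}
The expansion of a section over $G$ is invariant and has integral coefficients. It is therefore very convergent, by \eqref{action}. Injectivity is part of (D3).

Let $f$ be an invariant very convergent series. Some $\fd^nf$ lies in $\Gamma(\wh G,\wh N)$, and $\fd R'=R'$. So we may assume $f\in\Gamma(\wh G,\wh N)$. By (D3), $xf=\wh\theta$ for some $\theta\in\Gamma(G,N)$ and some nonzero $x\in R$. By Krull's theorem, $\theta$ vanishes on a neighborhood of $G_0\cap G_{R/x}$ in $G_{R/x}$. This neighborhood contains the identity section, because $I$ lies in the Jacobson radical. Hence it contains the generic point of every fiber. Since $G$ is smooth, it contains every associated point of $G_{R/x}$. Thus $\theta$ is divisible by $x$, and $f$ is the expansion of $\theta/x$.
\end{proof}

\section{Cohomology of the period lattice}\label{lattice}
Suppose in this section that $\phi$ is injective. The automorphism $\lambda^{-1}\phi$ of $Y_\BR$ is self-adjoint for every $\beta_v$, and $\sum_v\beta_v$ is positive definite. So it is diagonalizable over $\BR$, and its eigenspaces are orthogonal for every $\beta_v$. Write $Y_\BR=Y_+\oplus Y_-$ according to the sign of the eigenvalue. Then $\dim Y_-=s$, and
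\[b_v(u,\phi u)=|u_+|_v^2-|u_-|_v^2\]
for seminorms $|u_+|_v$ and $|u_-|_v$ whose common kernel is $Y_v$. It is important that one splitting serves for all $v$.

\begin{proposition}\label{groupcoh}
Suppose also that $M$ is nondegenerate of index $j$. Then $H^i_Y(A_0,\VV(L))$ vanishes for $i\neq s+j$. For $i=s+j$ it is isomorphic to $\bigoplus_{\chi\in X/\phi Y}H^j(A,M_\chi)\otimes R'$.
\end{proposition}
\begin{proof}
\emph{Step 1: cochains with a growth condition.} By Lemma \ref{sheaf}, we must compute the cohomology of $Y$ with values in $H^j(A_0,\VV(L))$. This module is a finite direct sum over the cosets $\chi+\phi Y$. Fix $\chi$, and put $E=H^j(A,M_\chi)\otimes R'$. The corresponding summand consists of series $\sum_yy\cdot e(y)$ with $e:Y\to E$, and $Y$ acts by translating $e$.

The linear part of $a_v+b_v(\cdot,\chi)$ vanishes on $Y_v$. The forms $b_v(y',\phi(\cdot))$, for $y'\in Y$, form a lattice in the dual of $Y_\BR/Y_v$. So \eqref{action} shows that the series is very convergent exactly when, for each $v\in\DD$ and $k>0$, there is a constant $C_k$ with
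\begin{equation}\label{growth}
v(e(u))\geq\bigl(k|u_+|_v-\tfrac12|u_+|_v^2\bigr)+\bigl(k|u_-|_v+\tfrac12|u_-|_v^2\bigr)-C_k\qquad\text{for all }u.
\end{equation}
This condition is unaffected by moving the points $u$ a bounded distance.

The cellular chains of a $Y$-invariant tiling of $Y_\BR$ by cubes form a finite free resolution of $\BZ$ over $\BZ[Y]$. So the cohomology we want is that of the $E$-valued cellular cochains satisfying \eqref{growth}, where $u$ is now any point of the cell.

\emph{Step 2: a chain homotopy.} In a tiling by cubes of diameter $d$, a reduced cycle supported in a convex set bounds a chain supported within distance $d$ of that set. Indeed, the cubes meeting the set form a subcomplex which contains it. Induction on the dimension of cells gives two consequences.

First, the chain complexes of two such tilings are homotopy equivalent, by maps and homotopies that move supports a bounded distance. We may therefore use the product of tilings of $Y_+$ and $Y_-$, with a vertex at $0$.

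Second, on $Y_+$ there is an operator $h_+$ with $\partial h_++h_+\partial=1-\varepsilon_+$, such that $h_+(\sigma)$ lies within a bounded distance of a segment from $0$ to $\sigma$. Here $\varepsilon_+$ sends every vertex to the vertex $0$ and kills the other cells.

Construct such an operator for the dual tiling of $Y_-$, contracting to the center of one cube $\sigma_0$, and transpose it. We obtain an operator $h_-$ on locally finite chains of $Y_-$ with $\partial h_-+h_-\partial=1-\varepsilon_-$. Here $\varepsilon_-$ sends $\sigma_0$ to the fundamental cycle $[Y_-]$ and kills the other cells. If $\sigma'$ occurs in $h_-(\sigma)$, then $\sigma$ lies within a bounded distance of a segment from $0$ to $\sigma'$.

Put $h=h_+\otimes1+\varepsilon_+\otimes h_-$. Then $\partial h+h\partial=1-\varepsilon_+\otimes\varepsilon_-$. There is a constant $C$ such that, for $u\in\sigma$ and $u'$ in the support of $h(\sigma)$,
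\begin{equation}\label{support}
|u'_+|_v\leq|u_+|_v+C,\qquad|u'_-|_v\geq|u_-|_v-C\qquad(v\in\DD).
\end{equation}

\emph{Step 3: the homotopy preserves the growth condition.} Let $e$ satisfy \eqref{growth}. By Lemma \ref{conv}, its sum over any locally finite chain on which $u_+$ is bounded converges. This defines $e\circ h$ and the sum $\int e=e(\{0\}\times[Y_-])$.

The function $kx-x^2/2$ is concave. Its minimum on $[0,|u_+|_v+C]$ is therefore attained at an endpoint, and both endpoint values are at least $(k-C)|u_+|_v-\frac12|u_+|_v^2-O_k(1)$. The function $kx+x^2/2$ is increasing for $x\geq0$. For $x\geq\max(0,|u_-|_v-C)$ it is at least $(k-C)|u_-|_v+\frac12|u_-|_v^2-O_k(1)$. By \eqref{support}, $e\circ h$ satisfies \eqref{growth} with $k-C$ in place of $k$. Since $k$ is arbitrary, $h$ acts on our complex.

Let $\kappa$ be the $s$-cocycle equal to $1$ on the cells $\{\text{vertex}\}\times\sigma_0$ and to $0$ on the others. On its support $u_-$ is bounded, so $e_0\kappa$ satisfies \eqref{growth} for each $e_0\in E$. We have $\int e_0\kappa=e_0$, and $h$ is a homotopy between the identity and $e\mapsto(\int e)\kappa$. Thus $\int$ identifies the cohomology with $E$ in degree $s$.
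\end{proof}

All operators in this proof have integer coefficients. The proof therefore applies equally to cochains with values in a submodule $\fa H^j(A,M_\chi)$ as in \eqref{refl}.

\section{Computation of cohomology over $R'$}\label{generic}

\subsection{Theta functions generate the unit ideal}

\begin{proposition}\label{bezout}
Let $N$ be ample and generated by $\theta_1,\dots,\theta_m\in\Gamma(G,N)$. For every $W\in\fW$, the expansions $\wh\theta_i$ generate the $\VV(W)$-module $\VV(N)(W)$.
\end{proposition}
\begin{proof}
Let $M$ be the bundle on $A$ attached to $N$. Let $p_1,p_2,\mu:G\times G\to G$ be the projections and the group law. The bundle $H=\mu^*N\otimes p_2^*N$ is ample, because $(\mu,p_2)$ is an automorphism. Fix $n$ so large that $H'=H^n\otimes p_1^*N^{-1}$ is ample and that
\[(p_1^*\theta_i)_i:\ \Gamma((G\times G)_U,H')^m\longrightarrow\Gamma((G\times G)_U,H^n)\]
is surjective. This is possible by Serre vanishing. For $\theta,\theta'\in\Gamma(G,N^n)$ we can then write
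\[\mu^*\theta\cdot p_2^*\theta'=\sum_ip_1^*\theta_i\cdot f_i.\]
Restrict this identity to $\wh G\times\wh T$, and write $Z$ for the variable on $\wh T$. It becomes
\begin{equation}\label{twovar}
\Bigl(\sum_\chi\theta_\chi Z^\chi\Bigr)\,\wh{\theta'}(Z)=\sum_i\wh\theta_i\sum_{\chi,\chi'}f_{i,\chi,\chi'}Z^{\chi'},
\end{equation}
where $f_{i,\chi,\chi'}\in\Gamma(A,M^{n-1}\otimes\OO_\chi)\otimes R'$. Apply Lemma \ref{H0} to $G\times G$, and use its periods $(y,0)$. This shows that
\begin{equation}\label{unif}
v(f_{i,\chi,\chi'})+b_v(y,\chi)\quad\text{is bounded below in }(\chi,\chi')
\end{equation}
for each $v$ and $y$. Property \eqref{unif} is preserved under multiplication by elements of $\OO(\wh T)$.

Since $N^n$ is globally generated and $\wh T$ is affine, finitely many of the functions $\wh{\theta'}(Z)$ generate the unit ideal of $\OO(\wh T)$. An $\OO(\wh T)$-linear combination of the identities \eqref{twovar} therefore gives
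\[\sum_\chi\theta_\chi Z^\chi=\sum_i\wh\theta_i\,g_i,\]
where the $g_i$ satisfy \eqref{unif}. The coefficient of any $Z^\chi$ in $g_i$ is thus very convergent. Comparing coefficients shows that each single Fourier coefficient $\theta_\chi$ lies in $\sum_i\wh\theta_i\,\VV(N^{n-1})(W)$.

Let $J\subset\VV(W)$ be the ideal such that the $\wh\theta_i$ generate $J\cdot\VV(N)(W)$. Multiplying by sections of $M^{-n}\otimes\OO_{-\chi}$, we see that $J$ contains the ideal of the zero scheme of $\theta_\chi$ in $\OO_{\wh A}(W)$. If all the $\theta_\chi$, for all $\theta$, vanished at a point of $W$, then all sections of $N^n$ would vanish on the fiber of $G_0$ over that point. This is impossible. As $\OO_{\wh A}(W)$ is $I$-adically complete, these ideals generate the unit ideal. Hence $1\in J$.
\end{proof}

\subsection{An algebraic uniformization map}
Let $N$ be ample and let $\theta\in\Gamma(G_U,N)$. The nonvanishing locus $G_\theta\subset G_U$ is affine. Every section of a line bundle $L$ on it has the form $f/\theta^n$, with $L\otimes N^n$ ample and $f\in\Gamma(G_U,L\otimes N^n)$. Consider the rule
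\begin{equation}\label{rule}
f/\theta^n\longmapsto\wh f/\wh\theta^{\,n}.
\end{equation}
For $L=\OO_G$ it defines a morphism to $G_\theta$ from the nonvanishing locus of $\wh\theta$ in $\Spec\VV(W)$. The morphisms for $\theta$ and $\theta'$ both restrict to the one for $\theta\theta'$. By Proposition \ref{bezout} their domains cover $\Spec\VV(W)$, so they glue to a morphism of schemes
\[p_W:\Spec\VV(W)\longrightarrow G_U.\]
The $p_W$ are compatible with restriction in $W$. They are invariant under $Y$, because Fourier expansions are.

For general $L$, the rule \eqref{rule} gives an equivariant map from $p_W^*L$ to the sheaf associated with $\VV(L)(W)$. These maps respect tensor products. Applying this to $L\otimes L^{-1}$ shows that they are isomorphisms.

For a vector bundle $F$ on $G_U$, we may therefore define
\[\VV(F)(W)=\Gamma(\Spec\VV(W),p_W^*F).\]
This is exact in $F$. Over each $W$, the presheaf $\VV(F)$ on affine opens is a direct summand of a finite free $\VV$-module. So it is a sheaf without higher cohomology on affine opens, and $\check C(\fW,\VV(F))$ computes its cohomology. This \v Cech complex carries an action of $Y$.

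Let $\mathfrak U$ be the set of all affine opens of $G_U$. Form the double complex
\[B^{k,l}=\prod_{U_0,\dots,U_k\in\mathfrak U}\ \prod_{W_0,\dots,W_l\in\fW}\Gamma\bigl(p_W^{-1}(U_0\cap\dots\cap U_k),\,p_W^*F\bigr),\qquad W=W_0\cap\dots\cap W_l.\]
There are $Y$-equivariant maps
\begin{equation}\label{zigzag}
\check C(\mathfrak U,F)\longrightarrow\operatorname{Tot}B\longleftarrow\check C(\fW,\VV(F)),
\end{equation}
where $Y$ acts trivially on the left. The right map is a quasi-isomorphism, since $p_W^{-1}\mathfrak U$ is an affine cover of an affine scheme. We obtain a pullback map
\[\Phi_F:R\Gamma(G_U,F)\longrightarrow R\Gamma_Y(A_0,\VV(F)).\]
It is compatible with short exact sequences, because all three complexes in \eqref{zigzag} are exact functors of $F$.

\subsection{Proofs of the nonequivariant statements}

\begin{proof}[Proof of Theorem \ref{main} for trivial $\Gamma$]
We show that the cone $\mathcal C(F)$ of $\Phi_F$ is acyclic. For an ample line bundle $N$ on $G$, the source of $\Phi_N$ lies in degree zero, since $G_U$ is an abelian scheme over an affine base. So does the target, by Proposition \ref{groupcoh} with $s=j=0$. In degree zero $\Phi_N$ is Fourier expansion, which is bijective by Lemma \ref{H0}.

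For any $F$, choose an ample $N$ such that $F^\vee\otimes N$ is globally generated on $G_U$. Dualizing gives an exact sequence of vector bundles $0\to F\to N^{\oplus m}\to F_1\to0$. Hence $H^i\mathcal C(F)\simeq H^{i-1}\mathcal C(F_1)$. Repeating this gives $H^i\mathcal C(F)\simeq H^{i-k}\mathcal C(F_k)$ for vector bundles $F_k$. The right side vanishes once $i-k<-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coeff}]
Write $\mathrm{eu}$ for the Euler characteristic on the generic fiber. Let $N$ be the ample bundle defining $\lambda$, and let $M_N$ be its bundle on $A$. Orient $X$ and $Y$ so that $\det\lambda>0$. For large $n$, Theorem \ref{main} and Proposition \ref{groupcoh} give
\[\mathrm{eu}(L\otimes N^n)=\det(\phi+n\lambda)\,\mathrm{eu}(M\otimes M_N^n).\]
Both sides are polynomials in $n$, so the identity holds for $n=0$. Thus $\phi$ is injective and $M$ is nondegenerate. The $M_\chi$ are algebraically equivalent to $M$ and have the same index. Now apply Theorem \ref{main} and Proposition \ref{groupcoh} to $L$.
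\end{proof}

\subsection{Equivariant version}\label{equiv}
Let $\Gamma$ act on $(R,I,G,F)$, respecting the group law of $G$. It then acts on $A_0$, $Y$ and $\VV$. The maps $p_W$ were defined using all ample bundles and all their sections, so they are compatible with $\Gamma$. The covers $\mathfrak U$ and $\fW$ are stable under $\Gamma$. Hence \eqref{zigzag} is equivariant for $\Gamma\ltimes Y$, and $\Phi_F$ is an isomorphism in the derived category of $\Gamma$-modules. Applying $R\Gamma(\Gamma,-)$ finishes the proof of Theorem \ref{main}.\qed

\medskip
If the torus is not split, it splits over a connected finite \'etale Galois cover of $\Spec R$. Take $\Gamma$ to be the Galois group. By Galois descent, the equivariant isomorphism on the cover computes $H^i(G_U,F)$.

If $G_0$ is a torus, then $\Phi_F$ is pullback along the single morphism $p:\Spec V\to G_U$. In particular it respects cup products. By \eqref{rule}, $p$ sends the section $Z=1$ to the identity section. So evaluation of a $\Gamma$-equivariant class at the identity corresponds to restricting a cocycle to $\Gamma$ and setting $Z=1$, as in \cite[Theorem 4.3]{Ka}.

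\section{Computation of cohomology over $R$}\label{intsec}
Let $G$ be a one-parameter degeneration. We drop the subscript $v$. The pairing $b$ is nondegenerate and identifies $Y_\BR$ with $\Hom(X,\BR)$. The polynomial of \S\ref{introint} is $Q_\chi(u)=a(u)+b(u,\chi)$. It satisfies
\begin{equation}\label{cocycle}
Q_\chi(u+y)=Q_{\chi+\phi y}(u)+Q_\chi(y),\qquad\text{so}\qquad c(\chi+\phi y)=c(\chi)-Q_\chi(y).
\end{equation}
Together with \eqref{action}, this shows that $\VV^+(L)$ is stable under $Y$. Put $n_\chi=\lceil-c(\chi)\rceil\in\BZ\cup\{-\infty\}$, so that $\VV^+(L)$ is defined by $v(f_\chi)\geq n_\chi$.

The polynomial $Q_\chi$ has a critical point exactly when its linear part vanishes on $\ker\phi_\BR$. Such $\chi$, if there are any, form a coset of $X\cap\phi(Y_\BR)$, which is a finite union of cosets of $\phi Y$. By \eqref{cocycle}, the finite values $c(\chi)$ fall into finitely many classes modulo $\BZ$. We can therefore fix $\gamma>0$ such that
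\begin{equation}\label{gap}
n+c(\chi)\leq-2\gamma\qquad\text{for all $\chi$ and all integers }n<n_\chi.
\end{equation}

\subsection{Superlevel sets}
Let $\TT$ be a $Y$-invariant triangulation of $Y_\BR$. Let $\eta$ be a $Y$-periodic function such that $\psi=a+\gamma+\eta$ is affine on each simplex. For $n\in\BZ$, let $K_{n,\chi}$ be the full subcomplex on the vertices $u$ with
\[n+\psi(u)+b(u,\chi)\geq0.\]

\begin{lemma}\label{morse}
There is $\epsilon>0$, independent of $\TT$, such that the following holds whenever the sup norm and the Lipschitz constant of $\eta$ are at most $\epsilon$.
\begin{enumerate}
\item If $n\geq n_\chi$, then $K_{n,\chi}$ is contractible.
\item If $n<n_\chi$, then $K_{n-1,\chi}\subset K_{n,\chi}$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $f=Q_\chi+\eta$. Since $f$ is affine on simplices, the set $\{f\geq-n-\gamma\}$ deformation retracts onto $K_{n,\chi}$. We prove the assertions for these sets. Use a Euclidean norm for which the Hessian of $a$ has eigenvalues in $\{1,-1,0\}$.

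Suppose first that $Q_\chi$ has no critical point. The restrictions of the $Q_\chi$ to $\ker\phi_\BR$ are linear forms lying in a translate of a lattice. The nonzero ones have norm at least some $\gamma_1>0$. If $\epsilon\leq\gamma_1/2$, then $f$ increases at rate at least $\gamma_1/2$ along a constant unit vector field. Flowing retracts $Y_\BR$ onto any superlevel set of $f$. This proves (1), and (2) is vacuous.

Otherwise, in orthonormal coordinates $(x,x',x'')$ centered at a critical point,
\[Q_\chi=c(\chi)+\tfrac12(|x|^2-|x'|^2).\]
Put $\rho^2=|x|^2+|x'|^2$, and consider the flow $(e^\tau x,e^{-\tau}x',x'')$. Its speed is $\rho$, and $Q_\chi$ increases along it at rate $\rho^2$. Assume $\epsilon\leq\gamma/4$ and $\epsilon^2\leq\gamma/8$. Wherever $|f-c(\chi)|\geq\gamma/2$, we have $\rho^2\geq\gamma/2$. There $f$ increases at rate at least $\rho^2-\epsilon\rho\geq\gamma/4$.

Now flow each point until it reaches a given level. If $\mu\leq c(\chi)-\gamma$, this is a deformation retraction of $Y_\BR$ onto $\{f\geq\mu\}$. If $\mu\geq c(\chi)+\gamma$, we get a deformation retraction of $\{f\geq\mu\}$ onto $\{f\geq\mu+1\}$. The hitting times are finite and continuous by the lower bound on the rate. Take $\mu=-n-\gamma$. The first case occurs for $n\geq n_\chi$, and the second for $n<n_\chi$ by \eqref{gap}.
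\end{proof}

\subsection{The model}
Write $L=N_1\otimes N_2^{-1}$ with $N_1,N_2$ ample, so that $a=a_1-a_2$ with $a_1,a_2$ strictly convex. Let $\psi_i$ be the maximum of the affine functions tangent to $a_i$ at the points of $\frac1mY$. Then $a_i-\psi_i$ is the squared distance to $\frac1mY$, measured by the quadratic part of $a_i$. It is periodic, with sup norm $O(m^{-2})$ and Lipschitz constant $O(m^{-1})$. Put $\psi=\psi_1-\psi_2+\gamma$.

The domains of linearity of the convex function $\psi_1+\psi_2$ decompose $Y_\BR$ into rational polytopes. Take $m$ so large that Lemma \ref{morse} applies to $\psi$ and no polytope meets a nontrivial $Y$-translate of itself. Apply toric resolution equivariantly \cite[Ch.~I]{KKMS}, \cite[\S3]{Ku}. This refines the decomposition to a $Y$-invariant triangulation $\TT$, with $0$ as a vertex, which has two properties:
\begin{itemize}
\item The cone over $\{1\}\times\TT$ is a regular fan for the lattice $\BZ\oplus\Hom(X,\BZ)$.
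\item For some $k>0$, a periodic perturbation $\psi_N$ of $k(\psi_1+\psi_2)$ is strictly convex and integral piecewise affine on $\TT$.
\end{itemize}
Put $N=(N_1\otimes N_2)^k$.

For a nonempty compact convex set $\Delta\subset Y_\BR$, let $\VV_\Delta$ be the sheaf on $A_0$ of series $\sum f_\chi$, with $f_\chi$ a section of $\wh M_\chi[1/t]$, such that
\[v(f_\chi)+\min_{u\in\Delta}b(u,\chi)\longrightarrow\infty.\]
Put $\VV_\emptyset=0$. Let $\VV^+_\Delta$ be the subsheaf where $v(f_\chi)\geq n_\chi$ for all $\chi$. For a simplex $\sigma$, let $n(\sigma,\chi)$ be the least $n$ with $\sigma\subset K_{n,\chi}$. Define
\[\LL_\sigma=\wh{\bigoplus_\chi}\ t^{n(\sigma,\chi)}\wh M_\chi\subset\VV_\sigma,\qquad\LL_\sigma^+=\LL_\sigma\cap\VV^+_\sigma.\]
By \eqref{cocycle}, these systems of sheaves are equivariant under $Y$.

The same formula, with $(\OO_G,0)$ in place of $(L,\psi)$, gives the coordinate rings of formal toric charts over $\wh A$. The charts are regular, because the fan and $R/tR$ are regular. They glue to a formal scheme $\widetilde{\mathfrak P}$ on which $Y$ acts properly discontinuously. The $\LL_\sigma$ are defined by bounds on the orders along the toric divisors, so they form an equivariant line bundle on $\widetilde{\mathfrak P}$.

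We now invoke Mumford's construction \cite[Ch.~III]{FC}, \cite[\S\S2--3]{Ku}. It shows that $\widetilde{\mathfrak P}/Y$ is the completion of a flat projective $R$-scheme $P$, on which $(N,\psi_N)$ defines an ample bundle $\mathcal N$. The scheme $P$ is regular since the charts are. By formal GAGA, the $\LL_\sigma$ define a line bundle $\LL$ on $P$.

There are finitely many orbits of simplices. So an invariant very convergent series becomes integral on every chart after multiplication by a power of $t$. This gives
\[\Gamma(P,\mathcal N^n)[1/t]=\Gamma(A_0,\VV(N^n))^Y,\qquad\Gamma(P,\LL\otimes\mathcal N^n)[1/t]=\Gamma(A_0,\VV(L\otimes N^n))^Y.\]
By Lemma \ref{H0}, taking $\operatorname{Proj}$ identifies $(P_U,\LL)$ with $(G_U,L)$.

\subsection{Cellular complexes}
Let $r$ be the rank of $Y$. Let $E_\bullet=(E_\sigma)$ be an equivariant system of presheaves on $\fW$, with restriction maps from each simplex to its faces. Let $C(E_\bullet)$ be the complex with $\prod_{\dim\sigma=r-k}E_\sigma$ in degree $k$ and the simplicial boundary as differential. It is the cochain complex of the cell decomposition dual to $\TT$. So it computes the derived limit of $E_\bullet$ over the poset of simplices. Put
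\[\HH(E_\bullet)=\bigl(\operatorname{Tot}\check C(\fW,C(E_\bullet))\bigr)^Y.\]
Since $Y$ acts freely on the simplices, the terms of the total complex are coinduced. Hence the invariants are also the derived invariants, and $\HH$ is an exact functor. It commutes with inverse limits.

The charts of $\widetilde{\mathfrak P}$ indexed by pairs $(\sigma,W)$ are affine and stable under intersection. Descent along $\widetilde{\mathfrak P}\to\wh P$ and formal GAGA therefore give
\begin{equation}\label{model}
R\Gamma(P,\LL)\simeq\HH(\LL_\bullet).
\end{equation}

\begin{lemma}\label{thmB}
For $W\in\fW$, the map $\VV^+(L)(W)\to C(\VV^+_\bullet)(W)$ given by the fundamental cycle is a quasi-isomorphism. The same holds without the superscript $+$.
\end{lemma}
\begin{proof}
Let $\Theta\subset Y_\BR$ be nonempty, compact and convex. The cells dual to the simplices that meet $\Theta$ form a finite subcomplex. It is contractible, by the nerve theorem for the cover of $\Theta$ by the convex sets $\sigma\cap\Theta$. Let $D(\Theta)$ be its augmented integral cochain complex, which is exact. Put $D(\emptyset)=0$.

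Fix a closed ball $\Delta$ and a character $\chi$. Give the generator $\sigma$ of $D(\Delta)$ the weight $\min_{\sigma\cap\Delta}b(\cdot,\chi)$. Give the augmentation generator the weight $\min_\Delta b(\cdot,\chi)$. The generators of weight greater than $\mu$ span the kernel of the surjection
\[D(\Delta)\longrightarrow D(\Delta\cap\{b(\cdot,\chi)\leq\mu\}).\]
This kernel is exact. So $D(\Delta)$ has a finite filtration by weight whose graded pieces are exact complexes of free groups. It follows that $D(\Delta)$ has a contracting homotopy $h_\chi$ which does not decrease weights.

Apply $h_\chi$ to the $\chi$-th coefficients, for all $\chi$ at once. This preserves the convergence conditions and the conditions $v(f_\chi)\geq n_\chi$. It shows that $\VV^+_\Delta(W)\to C(\VV^+_{\bullet\cap\Delta})(W)$ is a quasi-isomorphism.

Now take the derived limit over an exhausting sequence of balls, as in \cite{Ki}. On the right, the system is eventually constant for each simplex. On the left, the groups are complete and metrizable. The transition maps are continuous and have dense image, since finite sums are dense. By the topological Mittag-Leffler theorem, $\varprojlim^1$ vanishes. The limit is $\VV^+(L)(W)$. The proof without the superscript is identical.
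\end{proof}

\begin{lemma}\label{finite}
Suppose that the $E_\sigma$ are sheaves without higher cohomology on affine opens. If the complex of finite chains $\bigoplus_\sigma E_\sigma(W)$ is exact for every $W\in\fW$, then $\HH(E_\bullet)$ is acyclic.
\end{lemma}
\begin{proof}
Cohomology on the Noetherian space $A_0$ commutes with direct sums. So the total complex of $\bigoplus_\sigma\check C(\fW,E_\sigma)$ is exact. Its terms are induced $Y$-modules, and $Y$ has finite homological dimension. Hence its complex of coinvariants is exact. Summation over $Y$ identifies that complex with $\HH(E_\bullet)$.
\end{proof}

\subsection{Proof of Theorem \ref{integral}}
By Lemma \ref{thmB}, $R\Gamma_Y(A_0,\VV^+(L))\simeq\HH(\VV^+_\bullet)$. In view of \eqref{model}, it suffices to show that both inclusions
\begin{equation}\label{last}
\HH(\VV^+_\bullet)\longleftarrow\HH(\LL^+_\bullet)\longrightarrow\HH(\LL_\bullet)
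\end{equation}
are quasi-isomorphisms.

\emph{The left map.} Convergence on $\sigma$ means that $v(f_\chi)-n(\sigma,\chi)\to\infty$. Hence
\[\VV^+_\sigma/\LL^+_\sigma=\bigoplus_\chi t^{n_\chi}\wh M_\chi\big/t^{\max(n_\chi,\,n(\sigma,\chi))}\wh M_\chi,\]
where $t^{-\infty}\wh M_\chi$ means $\wh M_\chi[1/t]$. The $\chi$-part of the complex of finite chains over $W$ is
\[\Bigl(\bigoplus_{n\geq n_\chi}t^n\,C_\bullet(\TT,K_{n,\chi})\Bigr)\otimes_{\BZ[t]}\wh M_\chi(W),\]
where $C_\bullet$ denotes relative simplicial chains. The complex in parentheses is bounded, and it is exact by Lemma \ref{morse}(1). Its terms are sums of modules $\BZ[t]/t^k$ or $\BZ[t^{\pm1}]/\BZ[t]$. These are Tor-independent of $\wh M_\chi(W)$, on which $t$ is a nonzerodivisor. So the tensor product is exact, and Lemma \ref{finite} shows that $\HH(\VV^+_\bullet/\LL^+_\bullet)$ is acyclic.

\emph{The right map.} The submodule $\LL^+_\sigma(W)$ is closed in the $t$-adically complete module $\LL_\sigma(W)$. So the quotient is complete and separated for the filtration by the images of $t^k\LL_\sigma(W)$, $k\geq0$. The $k$-th graded piece is the sum of the modules $(M_\chi/t)(W)$ over those $\chi$ with $n(\sigma,\chi)+k<n_\chi$. Its complex of finite chains is
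\[\bigoplus_\chi\ \bigoplus_{n<n_\chi-k}C_\bullet(K_{n,\chi},K_{n-1,\chi})\otimes_\BZ(M_\chi/t)(W).\]
This is exact by Lemma \ref{morse}(2). By Lemma \ref{finite}, $\HH$ of each graded piece is acyclic. Thus $\HH(\LL_\bullet/\LL^+_\bullet)$ is the limit of a surjective tower of acyclic complexes, and it is acyclic.

\emph{Compatibility with Theorem \ref{main}.} All three terms of \eqref{last} map compatibly to $\HH(\VV_\bullet)\simeq R\Gamma_Y(A_0,\VV(L))$. Each chart $\Spf B$ over $W$ gives a morphism $\Spec B\to P$, and \eqref{model} is pullback along these morphisms. After inverting $t$, they are given by the rule \eqref{rule}, since we identified $P_U$ with $G_U$ by Fourier expansions. They therefore factor through the $p_W$. So the composite $R\Gamma(P,\LL)\to\HH(\VV_\bullet)$ is restriction to $G_U$ followed by $\Phi_L$.

\emph{The nondegenerate case.} Use only gauges with $\omega(\chi)\geq n_\chi$ in the proof of Lemma \ref{sheaf}. This shows that $\VV^+(L)$ has cohomology only in degree $j$, given by the very convergent series with coefficients in $t^{n_\chi}H^j(A,M_\chi)$. By \eqref{action} and \eqref{cocycle}, a series $\sum_yy\cdot e(y)$ has such coefficients exactly when $e$ takes values in $t^{n_\chi}H^j(A,M_\chi)$. The observation after Proposition \ref{groupcoh} now gives the last assertion of the theorem.\qed

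\end{document}
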